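\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\tH}{\tilde H}
\newcommand{\tb}{\tilde b}
\newcommand{\tE}{\tilde E}
\newcommand{\hW}{\widehat W}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}

\title[The homology of equivariant infinite loop spaces]{The homology of equivariant infinite loop spaces for elementary abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

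\begin{document}

\begin{abstract}
Let $G$ be an elementary abelian $p$-group, of any rank and at any prime. For every equivariantly formal $G$-space $X$, we calculate the mod $p$ Bredon homology of the free $E_\infty$ $G$-space $\bC X$ and of its group completion $Q_GX$, as rings with operations and as explicit functors of the homology of $X$. The equivariant operations are explicit infinite sums of classical Dyer--Lashof operations. When $p=2$, they are the divided differences of the total operation at Euler classes. We prove that they generate all of the homology and that they satisfy only those relations which these formulas force. We give the Poincar\'e series in closed form, and we deduce the corresponding calculation of the equivariant dual Steenrod algebra.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Classical infinite loop space theory has two halves. The first builds spectra out of structured spaces. The second calculates with that structure, and it begins with the theorem that $H_*(CX;\F)$ is freely generated by $\tH_*(X;\F)$ under products and Dyer--Lashof operations and that $H_*(QX;\F)$ is a localization of it \cite[I.4]{CLM}.

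For a finite group $G$, the first half is in place. May, Merling, and Osorno \cite{MMO} develop the Segal and operadic machines and prove them equivalent. They cite the calculations of \cite{CLM} as a principal reason to insist on operad actions and on the group completion property. The equivariant analogues of those calculations have lagged far behind. The natural theory in which to look for them is Bredon homology with coefficients in the constant Mackey functor $\underline{\mathbb F}_p$. We write $H$ for its representing $G$-spectrum.

For $G=C_2$, Wilson \cite{Wil} introduced Dyer--Lashof operations and formulated Adem relations for them, and Behrens and Wilson \cite{BW} and Hill \cite{Hill} calculated the homology of some low dimensional loop spaces. Even for that group, the recent paper \cite{CGKMQ} records that the operations have not been fully studied. The dual Steenrod algebra is due to Hu and Kriz \cite{HuK} for $C_2$, and to Sankar and Wilson \cite{SW} and Hu, Kriz, Somberg, and Zou \cite{HKSZ} for $C_p$. For larger groups there are Steenrod operations \cite{BWZZ}, a splitting of $H\wedge H$ into Steinberg summands \cite{San}, and calculations of the homology of representation spheres \cite{HoK,HS}. We know of no general calculation of the homology of $Q_GX$ for any nontrivial $G$.

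One obstacle is that the usual methods need homology groups that are free over the $RO(G)$-graded coefficient ring, and freeness already fails for $C_p$ when $p$ is odd \cite{SW}. We shall do without it.

Until Section \ref{general}, $G$ is an elementary abelian $p$-group of rank $r$. We grade homologically and put $R=H^{-*}(BG;\F)$ and $b=F(EG_+,H)$. For a based $G$-space $X$, let
\[ \tH^G_*(X)=\pi_*^G(H\wedge X) \qquad\text{and}\qquad \tb_*(X)=\pi^G_*(b\wedge X). \]
The second is an $R$-module, and we shall see that the first is always a subspace of it.

\begin{defn}
We say that $X$ is \emph{formal} if $\tb_*(X)$ is a free $R$-module.
\end{defn}

A finite $G$-complex is formal if it is equivariantly formal in the usual sense that $X$ and $X^G$ have the same total mod $p$ Betti number. Examples include $S^0$, all representation spheres, and the Grassmannians and flag manifolds of complex representations. Every space with trivial action is also formal.

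Given a formal $X$, choose a basis of $\tb_*(X)$ and let $W(X)$ be the free allowable algebra over the classical Dyer--Lashof algebra on that basis \cite[I.2]{CLM}. Put
\[ \hW(X)=R\hot W(X),\qquad \hW(X)_n=\prod_{j\geq0}H^j(BG;\F)\otimes W(X)_{n+j}. \]
The classical operations act on $\hW(X)$ by the Cartan formula, acting on $R$ as the Steenrod operations. This is the complete free allowable $R$-algebra on the module $\tb_*(X)$, and it does not depend on the basis.

Let $\Pi$ be cyclic of order $p$. For odd $p$, write $H^*(B\Pi;\F)=\Lambda[s]\otimes\F[t]$. For a homomorphism $\chi\colon G\to\Pi$, put $\ep_\chi=\chi^*s$ and $e_\chi=\chi^*t$. When $p=2$, $t$ is the generator of $H^1$, and all terms involving $s$ or $\ep_\chi$ are to be omitted throughout the paper. We index the classical operations by the monomials $m=t^i$ or $st^i$, $i\in\mathbb Z$. For $p=2$, put $Q[t^{-n-1}]=Q^n$. For odd $p$, $Q[st^{-n(p-1)-1}]$ and $Q[t^{-n(p-1)}]$ are $Q^n$ and $\beta Q^n$, up to the units fixed by Construction \ref{ops}, and the other $Q[m]$ are zero.

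\begin{defn}\label{defT}
Let $\sT$ be the graded ring generated by the fractions
\[ \frac{1}{t+e_\chi} \qquad\text{and}\qquad \frac{s+\ep_\chi}{t+e_\chi},\qquad \chi\in\operatorname{Hom}(G,\Pi). \]
Expand a homogeneous $\omega\in\sT$ in descending powers of $t$ as $\sum_m r_m m$, where $r_m\in R$, and put $Q[\omega]=\sum_m r_mQ[m]$. This operation raises degree by $|\omega|-1$.
\end{defn}

For example, when $p=2$,
\[ Q\Big[\frac1{(t+e_{\chi_0})\cdots(t+e_{\chi_n})}\Big]=\sum_{j\geq0}h_j(e_{\chi_0},\dots,e_{\chi_n})\,Q^{n+j}, \]
where $h_j$ is the complete symmetric polynomial. This is the $n$th divided difference of $\sum Q^it^i$ at the given Euler classes.

Let $\bC$ be the monad associated to an $E_\infty$ $G$-operad $\sC$, and let $Q_GX$ be the zeroth space of the genuine suspension $G$-spectrum of $X$.

\begin{mthm}\label{MAIN}
Let $X$ be formal. Then $H^G_*(\bC X)$ is naturally isomorphic to the smallest subring of $\hW(X)$ that contains $\tH^G_*(X)$ and is closed under the operations $Q[\omega]$, $\omega\in\sT$. The ring $H^G_*(Q_GX)$ is obtained from it by inverting the classes of the components of $(\bC X)^G$.
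\end{mthm}

When $X$ is $G$-connected, nothing needs to be inverted. When $X=S^0$, we obtain the homology of the equivariant classifying spaces $B_G\Sigma_n$ and, on inverting the finite $G$-sets, that of $Q_GS^0$.

The size of this subring can be given in closed form. Additively it is the sum of the $\tH_*^G(D_nX)$, where $D_nX=\sC(n)_+\wedge_{\Sigma_n}X^{\wedge n}$. Write $P(-)$ for Poincar\'e series in the variable $q$, and put
\[ z=\frac q{1-q} \qquad\text{and}\qquad c_k=\prod_{i=0}^{k-1}(1+p^iz). \]
Let $\mathsf W(a;w)$ be the series of the free allowable algebra on generators of weight one with Poincar\'e series $a$, where $w$ records the weight. It is read off from the basis of admissible monomials in \cite{CLM}.

\begin{thm}\label{SERIES}
Let $X$ be formal, and let each $H_*(X^K;\F)$ be of finite type. Then
\[ \sum_{n\geq0}w^nP\big(\tH^G_*D_nX\big)=\sum_{K\subset G}(-z)^{r-\rk K}\,c_{\rk K}\prod_{L\subset K}\mathsf W\Big(\frac{P(\tH_*X^L)}{(1-q)^{\rk K/L}};\,w^{|K/L|}\Big). \]
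\end{thm}

Let $\sA_*$ be the dual Steenrod algebra and let $\tau_0\in\sA_1$ be dual to the Bockstein, so that $\tau_0=\xi_1$ if $p=2$. Steinberger calculated the classical operations on $\sA_*$ \cite[III.2]{BMMS}. Thus the following description is also explicit.

\begin{thm}\label{STEENROD}
The ring $\pi^G_*(H\wedge H)$ is isomorphic to the smallest subring of $R\hot\sA_*$ that contains $\tau_0$ and is closed under the operations $Q[\omega]$, $\omega\in\sT$. Its Poincar\'e series is
\[ P(\sA_*)\sum_{K\subset G}(-z)^{r-\rk K}\,c_{\rk K}^{\,2}. \]
\end{thm}

\subsection*{Outline and commentary}

Section \ref{prelim} states the facts that take the place of freeness. The Bredon homology of any $G$-space embeds in its Borel homology, and the K\"unneth map is onto whenever the restriction maps of one factor are onto. We construct the operations in Section \ref{operations} and calculate the homology of cyclic extended powers there. That is the central step. The ring $\sT$ is the homotopy of a $G$-spectrum that is an $H$-module in two ways, by a unit map and by a Frobenius map. The hypothesis of our K\"unneth theorem does not mention the module structure, and applying the theorem to the Frobenius structure shows that the operations generate.

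We prove Main Theorem \ref{MAIN} and Theorem \ref{SERIES} in Section \ref{mainproof} and Theorem \ref{STEENROD} in Section \ref{steenrod}. The proofs of the general facts are deferred to Section \ref{technical}. Section \ref{general} extends the calculation to all degrees $n-V$, where $V$ is a representation, and to all of $RO(G)$ when $G=C_p$. It also treats $V$-fold loop spaces of spheres at $p=2$, and finite groups with an elementary abelian Sylow $p$-subgroup.

\subsection*{Omissions}

We do not treat $G$-spaces that are not formal or groups whose Sylow $p$-subgroups are not elementary abelian. In rank at least two, we do not calculate the remaining $RO(G)$-graded groups. Our answers are explicitly generated subrings of known rings, of known dimension in each degree. We do not select additive bases for them.

\section{Preliminaries}\label{prelim}

\subsection{Preliminaries about Bredon and Borel homology}

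All $G$-spaces are $G$-CW complexes, all constructions on spectra are derived, and all ordinary homology has coefficients in $\F$. The spectra $H$ and $b$ are commutative ring $G$-spectra. We use the same letters for every group and write $\tb^K_*$ when the group must be named. If $\tilde C_*X$ is the cellular chain complex, then
\[ \tH_*^G(X)=H_*\big((\tilde C_*X)^G\big)\qquad\text{and}\qquad \tb_*(X)=H_*\big((C^{-*}EG\otimes\tilde C_*X)^G\big). \]
We write $\Phi^K_*$ for the homotopy groups of geometric fixed points. Inflation makes $\Phi^KH$ an $H\F$-algebra, so $\Phi^K_*(H\wedge X)=\Phi^K_*H\otimes\tH_*(X^K)$.

\begin{lem}\label{free}
If $\tb_*(X)$ is free (respectively projective), then $b\wedge X$ is a wedge of suspensions of $b$ (respectively a retract of one). In either case $\tb_*(X)\to\pi_*(H\wedge X)^{hG}$ is injective.
\end{lem}

\begin{proof}
Each $\F[G/K]$ has a finite filtration with trivial quotients, so $b\wedge G/K_+$ is finitely built from $b$. Hence $\pi^G_*$ detects equivalences of $b$-modules, and the first statement follows. For a wedge of suspensions of $b$, the map in the second statement has the form $R\otimes U\to R\hot U$.
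\end{proof}

If $X$ is finite, then $\tb_*(X)=\pi_*(H\wedge X)^{hG}$, and any lift to $\tb_*(X)$ of a basis of $\tH_*(X)$ is an $R$-basis. By Borel's criterion for the collapse of the spectral sequence of $X_{hG}$ \cite[\S3.10]{AP} and duality, such lifts exist if $X$ and $X^G$ have the same total Betti number. This justifies the examples in the introduction.

\subsection{Preliminaries about split modules}

\begin{defn}
An $H$-module $M$ in the homotopy category of $G$-spectra is \emph{split} if restriction $\pi^G_*M\to\pi^K_*M$ is onto for every $K\subset G$.
\end{defn}

Both $H$ and $b$ are split. The following three results are proven in Section \ref{technical}, using nothing from the intervening sections.

\begin{thm}\label{kunneth}
Let $Y$ be any based $G$-space.
\begin{enumerate}[(i)]
\item If $M$ is split, then $\pi^G_*M\otimes\tH^G_*(Y)\to\pi^G_*(M\wedge Y)$ is onto.
\item The map $\tH^G_*(Y)\to\tb_*(Y)$ is injective, and its image generates $\tb_*(Y)$ over $R$.
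\end{enumerate}
\end{thm}

\begin{thm}\label{formalsplit}
If $\tb_*(Y)$ is projective, then $H\wedge Y$ is split and $\tb_*^{G/K}(Y^K)\to\tH_*(Y^K)$ is onto for every $K$.
\end{thm}

\begin{thm}\label{count}
If $M$ is split, then $\pi^G_*M\to\Phi^G_*M$ is injective. If, further, each $\Phi^K_*M$ is bounded below and of finite type, then
\[ P(\pi^G_*M)=\sum_{K\subset G}(-z)^{r-\rk K}P(\Phi^K_*M). \]
Moreover, $P(\Phi^G_*H)=c_r$.
\end{thm}

\subsection{Preliminaries about representation spheres}

For $\chi\colon G\to\Pi$, let $L_\chi$ be the associated complex line, or real line if $p=2$. Its Euler class is $e_\chi$. The next lemma, like the formula for $P(\Phi_*^GH)$, is known; see \cite{HoK,HS} for $p=2$.

\begin{lem}\label{spheres}
Let $V=L_{\chi_1}\oplus\dots\oplus L_{\chi_n}$, with all $\chi_i$ nontrivial. The Thom isomorphism $\tb_*(S^V)\cong R$ identifies $\tH_*^G(S^V)$ with the span of the products $y_1\cdots y_n$, where $y_i\in\{1,\ep_{\chi_i},e_{\chi_i}\}$. Hence $\tH^G_*(S^{\infty V})$ is the subring of $\tb_*(S^{\infty V})=R[e_{\chi_1}^{-1},\dots,e_{\chi_n}^{-1}]$ generated by the $1/e_{\chi_i}$ and the $\ep_{\chi_i}/e_{\chi_i}$.
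\end{lem}

\begin{proof}
For $n=1$, the standard cell structure gives one class in each degree from $0$ to $\dim V$. These classes are inflated from $\Pi$, for which $\tb_*(S^V)$ has dimension one in each of these degrees. Theorem \ref{kunneth}(ii) thus identifies them. The general case follows from Theorems \ref{kunneth} and \ref{formalsplit}, and the last statement follows on passage to colimits.
\end{proof}

\section{The equivariant Dyer--Lashof operations}\label{operations}

We define the operations by means of a Frobenius map, in the manner of Wilson \cite{Wil,Wil2}. We then compare them with the classical ones and show that they account for the homology of cyclic extended powers.

\subsection{The construction of the operations}

Put $G'=G\times\Pi$ and $R'=R\otimes H^{-*}(B\Pi)$. Let $V$ be the sum of the lines attached to those homomorphisms $G'\to\Pi$ that are the identity on $\Pi$. Its Euler class
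\[ f=\prod_{\chi\colon G\to\Pi}(t+e_\chi) \]
is monic as a polynomial in $t$. Put $E=S(\infty V)$ and $\tE=S^{\infty V}$. The fixed point space $E^\Lambda$ is contractible if $\Lambda\cap\Pi=1$ and is empty otherwise. Thus $E\simeq\sC(p)$ as a $G'$-space. Define $D_\Pi X=E_+\wedge_\Pi X^{\wedge p}$. The inflations of $H$ and $b$ from $G$ to $G'$ agree with $H$ and $b$ on subgroups that meet $\Pi$ trivially. The Adams isomorphism \cite[II.7.1]{LMS} therefore gives
\[ \tH^G_*(D_\Pi X)\cong\tH^{G'}_*(E_+\wedge X^{\wedge p})\qquad\text{and}\qquad\tb^G_*(D_\Pi X)\cong\tb_*^{G'}(E_+\wedge X^{\wedge p}). \]

\begin{con}\label{ops}
For a module $M$ over the $G$-spectrum $H$, let $M^{\wedge p}$ be its norm to $G'$ and put $NM=H\wedge_{H^{\wedge p}}M^{\wedge p}$. Define $G$-spectra
\[ DM=(E_+\wedge NM)^\Pi\qquad\text{and}\qquad TM=(\tE\wedge NM)^\Pi=\Phi^\Pi NM. \]
The cofiber sequence $E_+\to S^0\to\tE$ gives $\partial\colon TM\to\Sigma DM$. The natural monoidal diagonal $M\to\Phi^\Pi(M^{\wedge p})$ of \cite[Appendix B]{HHR} and \cite[\S2]{ABGHLM} gives a map of $G$-spectra $\delta\colon M\to TM$. The spectrum $TM$ is a module over $T=TH$, and $\pi^G_*T=\tH_*^{G'}(\tE)=\sT$ by Lemma \ref{spheres}. For $\omega\in\sT$ and $x\in\pi^G_*M$, define
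\[ Q[\omega]x=(-1)^{|\omega|}\,\partial(\omega\cdot\delta x)\in\pi^G_*DM. \]
\end{con}

We write $\phi\colon H\to T$ for $\delta$ when $M=H$. It is a ring map, the \emph{Frobenius}. If $M=H\wedge X$, then
\[ NM=H\wedge X^{\wedge p},\qquad DM=H\wedge D_\Pi X,\qquad TM=T\wedge X,\qquad \delta=\phi\wedge X. \]
If $A$ is a commutative $H$-algebra, or is $H\wedge Y_+$ for a $\sC$-space $Y$, we compose with the structure map $DA\to A$ to obtain operations $Q[\omega]$ on $\pi^G_*A$.

\subsection{The comparison with the classical operations}

When $G$ is trivial, $\partial$ factors through the Tate construction, in which $\delta x$ is a unit multiple of $t^{|x|(p-1)/2}x^{\otimes p}$, or is $t^{|x|}x^{\otimes2}$ if $p=2$. The boundary map takes the monomials of positive homological degree to the standard generators of $H_*(B\Pi)$. Thus the $Q[m]$ are the classical operations, indexed as in the introduction. In this form the definition applies to every $E_\infty$ $H\F$-algebra and every monomial $m$.

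\begin{lem}\label{compare}
Let $A$ be as above, and suppose that its underlying $H\F$-module with $G$-action is equivalent to one with trivial action. Then $\pi^G_*A\to\pi_*A^{hG}$ takes $Q[\omega]x$ to $\sum_mr_mQ[m]x$. Here $\omega=\sum_m r_mm$, and the $Q[m]$ are the classical operations of the $E_\infty$ $H\F$-algebra $A^{hG}$.
\end{lem}

\begin{proof}
On underlying spectra with $G$-action, $\partial$ factors through $TA\to(NA)^{t\Pi}$. The target is a module over $H\F^{t\Pi}$, on which $G$ acts trivially. The ring map
\[ \sT\to\pi_*(H\F^{t\Pi})^{hG}=R\hot\pi_*H\F^{t\Pi} \]
takes $1/(t+e_\chi)$ to the inverse of $t+e_\chi$, so it is expansion in descending powers of $t$. The formula of Construction \ref{ops} makes sense for every element of this larger ring. It is $R$-linear in that element, and it preserves the skeletal filtrations, which are complete and Hausdorff. It remains to consider a monomial $m$. In that case, naturality with respect to the $G$-map of $E_\infty$ algebras $A^{hG}\to A$ shows that the formula gives the classical operation on $A^{hG}$.
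\end{proof}

\subsection{The homology of cyclic extended powers}

\begin{thm}\label{cyclic}
If $X$ is formal, then so is $D_\Pi X$. Moreover, $\tH^G_*(D_\Pi X)$ is spanned by the image of $\tH_*^G(X)^{\otimes p}$ and by the classes $Q[\omega]x$, where $\omega\in\sT$ and $x\in\tH^G_*(X)$.
\end{thm}

\begin{proof}
By Lemma \ref{free}, there is an equivalence of $b$-modules $b\wedge X\simeq b\wedge F$, where $F=\bigvee S^{n_i}$. Applying $b\wedge_{b^{\wedge p}}(-)^{\wedge p}$ gives a $G'$-equivalence $b\wedge X^{\wedge p}\simeq b\wedge F^{\wedge p}$. The wedge summands of $F^{\wedge p}$ indexed by constant $p$-tuples are representation spheres, and $\Pi$ permutes the others freely. By the Thom isomorphism,
\[ b\wedge X^{\wedge p}\simeq B_0\vee(\Pi_+\wedge B_1), \]
where $B_0$ and $B_1$ are wedges of integer suspensions of the $G'$-spectrum $b$.

The map $\pi_*^{G'}b\to\pi_*^{G'}(\tE\wedge b)$ is the inclusion $R'\to R'[f^{-1}]$. Therefore $\pi_*^{G'}(E_+\wedge b)$ is a desuspension of $R'[f^{-1}]/R'$, and it maps to zero in $\pi_*^{G'}b$. It is free over $R$ since $f$ is monic. The module $\pi_*^{G'}(E_+\wedge\Pi_+\wedge B_1)=\pi^G_*B_1$ is also free. Thus $D_\Pi X$ is formal.

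Let $J$ be the cofiber of the $G'$-map $\Pi_+\wedge X^{\wedge p}\to X^{\wedge p}$, and consider
\[ E_+\wedge X^{\wedge p}\longrightarrow X^{\wedge p}\longrightarrow J. \]
This composite is zero on $\tb^{G'}_*$. Indeed, we have just seen that the first map is zero on the summand coming from $B_0$. The second is zero on the summand coming from $\Pi_+\wedge B_1$, since $\Pi_+\wedge\Pi_+\to\Pi_+$ has a section. Because $J$ is a $G'$-space, Theorem \ref{kunneth}(ii) shows that the composite is also zero on $\tH^{G'}_*$.

Now let $y\in\tH^{G'}_*(E_+\wedge X^{\wedge p})$. Its image in $\tH_*^{G'}(X^{\wedge p})$ is the image of some
\[ v\in\tH^{G'}_*(\Pi_+\wedge X^{\wedge p})=\tH^G_*(X^{\wedge p}). \]
Use a $G'$-map $\Pi\to E$ to regard $v$ as an element of $\tH^{G'}_*(E_+\wedge X^{\wedge p})$. By exactness, $y=v+\partial u$ for some $u\in\pi^G_*(T\wedge X)$. By Theorems \ref{formalsplit} and \ref{kunneth}(i), $v$ is a sum of products of elements of $\tH^G_*(X)$.

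Finally, regard $T$ as an $H$-module by means of $\phi$. It is split: by Lemma \ref{spheres}, $\pi_*^KT$ is generated by the fractions of Definition \ref{defT} for the group $K$, and every homomorphism $K\to\Pi$ extends to $G$. For this module structure, the K\"unneth map sends $\omega\otimes x$ to $\omega\cdot(\phi\wedge X)_*x=\omega\cdot\delta x$. By Theorem \ref{kunneth}(i), $u$ is a sum of such classes. Hence $\partial u$ is a sum of classes $Q[\omega]x$.
\end{proof}

\section{The homology of $\bC X$ and of $Q_GX$}\label{mainproof}

We pass from cyclic to symmetric extended powers by a transfer argument and then assemble the results. Throughout this section, $X$ is formal.

\subsection{The homology of symmetric extended powers}

Put $\bP X=\bigvee_{n\geq0}D_nX$. The operad structure gives $G$-maps $\bP X\wedge\bP X\to\bP X$ and $D_\Pi\bP X\to\bP X$. Thus $\tH^G_*(\bP X)$ is a ring with operations $Q[\omega]$, naturally in $X$.

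\begin{prop}\label{symmetric}
Each $\tb_*(D_nX)$ is projective, and $\tH_*^G(\bP X)$ is generated by $\tH^G_*(X)$ as a ring with operations.
\end{prop}

\begin{proof}
Let $S$ be a Sylow $p$-subgroup of $\Sigma_n$ and let $Z=\sC(n)_+\wedge X^{\wedge n}$. The chain level transfer $(\tilde C_*Z)_{\Sigma_n}\to(\tilde C_*Z)_S$ commutes with $G$, and its composite with the projection is multiplication by the unit $[\Sigma_n:S]$. Hence $Z/S\to D_nX$ induces split epimorphisms on $\tH^G_*$ and on $\tb_*$.

The group $S$ is a product of iterated wreath products $S_k=S_{k-1}\wr\Pi$. If $E_{k-1}$ is a universal principal $(G,S_{k-1})$-bundle, then $E\times E_{k-1}^p$ is a universal principal $(G,S_k)$-bundle. To see this, let $\Lambda\subset G\times S_k$ meet $S_k$ trivially. Then $E^\Lambda$ is contractible, and $(E_{k-1}^p)^\Lambda$ is a product, over the $\Lambda$-orbits of coordinates, of fixed point spaces of subgroups of $G\times S_{k-1}$ that meet $S_{k-1}$ trivially. These are contractible too.

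It follows that $Z/S$ is $G$-equivalent to a smash product of iterates $D_\Pi\cdots D_\Pi X$. By the uniqueness of maps to universal bundles, its map to $\bP X$ is $G$-homotopic to the corresponding composite of structure maps. The iterates are formal by Theorem \ref{cyclic}, and hence so is their smash product. This proves the first statement. The second follows from Theorem \ref{cyclic} by induction, using Theorems \ref{formalsplit} and \ref{kunneth}(i) for the smash product.
\end{proof}

\subsection{The proof of the main theorem}

The space $\bC X$ has the usual filtration, with quotients $F_n/F_{n-1}=D_nX$. The map $X_+\to X$ is onto on $\tH^G_*$. By Proposition \ref{symmetric} and naturality, so is $D_n(X_+)\to D_nX$. It is then onto on $\tb_*$ by Theorem \ref{kunneth}(ii). Since it factors through $(F_n)_+$, the connecting maps of the filtration vanish in both theories. We conclude that
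\[ H^G_*(\bC X)\cong\bigoplus_n\tH^G_*(D_nX),\qquad b_*(\bC X)\cong\bigoplus_n\tb_*(D_nX), \]
and that the map of $\sC$-spaces $\bC(X_+)\to\bC X$ is onto on $H_*^G$. Now $\bC(X_+)_+=\bP(X_+)$ and $X_+$ is formal. Thus Proposition \ref{symmetric} shows that $H^G_*(\bC X)$ is generated by $\tH^G_*(X)$ as a ring with operations. Moreover, $b_*(\bC X)$ is projective, so both maps
\[ H^G_*(\bC X)\longrightarrow b_*(\bC X)\longrightarrow\pi_*(H\wedge\bC X_+)^{hG} \]
are injective, by Theorem \ref{kunneth}(ii) and Lemma \ref{free}.

As an $E_\infty$ $H\F$-algebra with $G$-action, $H\wedge\bC X_+$ is free on the module $H\wedge X$. A basis of $\tb_*(X)$ gives an equivalence between this module and one with trivial action. By the classical calculation \cite[I.4.1]{CLM}, it follows that $\pi_*(H\wedge\bC X_+)^{hG}=\hW(X)$, with its classical operations. Lemma \ref{compare} now gives the first statement of Main Theorem \ref{MAIN}.

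For the second, recall that $\bC X\to Q_GX$ is a group completion on every fixed point space \cite[Theorem 1.14]{GM}. Let $\Gamma=\pi_0((\bC X)^G)$. Its image in $\pi_0((\bC X)^K)$ is cofinal, since every element is a summand of the restriction of its transfer. The elements of $\Gamma$ become units in $H_0^G(Q_GX)$, so there is a map of $G$-spectra
\[ (H\wedge\bC X_+)[\Gamma^{-1}]\longrightarrow H\wedge Q_GX_+. \]
On $\Phi_*^K$ it is the tensor product of $\Phi^K_*H$ with the isomorphism
\[ H_*((\bC X)^K)[\Gamma^{-1}]\cong H_*((Q_GX)^K). \]
It is therefore an equivalence; compare Hilman \cite{Hil}. This completes the proof. \qed

\subsection{The Poincar\'e series}

\begin{proof}[Proof of Theorem \ref{SERIES}]
The space $(D_nX)^K$ is a wedge indexed by the isomorphism classes of $K$-sets with $n$ elements. The summand for $\coprod_Lm_L\cdot K/L$ is the based homotopy orbit space of $\bigwedge_L(X^L)^{\wedge m_L}$ under the automorphism group $\prod_L(K/L)\wr\Sigma_{m_L}$. Thus
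\[ (\bP X)^K\simeq\bigwedge_{L\subset K}\bP\big((X^L)_{hK/L}\big), \]
where the functors $\bP$ on the right are nonequivariant and $(X^L)_{hK/L}$ has weight $|K/L|$. By Theorem \ref{formalsplit}, $H\F\wedge X^L$ is equivalent to a module with trivial $K/L$-action. The reduced homology of $(X^L)_{hK/L}$ therefore has series $P(\tH_*X^L)/(1-q)^{\rk K/L}$. Finally, $H\wedge D_nX$ is split by Proposition \ref{symmetric} and Theorem \ref{formalsplit}, and Theorem \ref{count} gives the formula.
\end{proof}

\section{The dual Steenrod algebra}\label{steenrod}

Theorem \ref{kunneth}(ii) does not apply to $H\wedge H$, since $H$ is not a suspension spectrum. We use instead that $H$ is defined compatibly for all groups, an idea that we take from Hausmann and Schwede \cite{HS}.

There is one commutative orthogonal ring spectrum whose underlying $G$-spectrum is $H$ for every finite $G$ \cite[\S5.3]{Sch}. We call it $H$ as well. The equivariant homotopy groups of an orthogonal spectrum are contravariant in all homomorphisms of groups, and every subgroup of $G$ is a retract of $G$. Hence \emph{the underlying $G$-spectrum of every orthogonal $H$-module is split}.

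Put $\sO=\Phi^G_*H$. By Lemma \ref{spheres}, it is the ring generated by the fractions $1/e_\chi$ and $\ep_\chi/e_\chi$ for nontrivial $\chi$. Let $\eta_L,\eta_R\colon H\to H\wedge H$ be the two units and let $\iota\colon H\F\to\Phi^GH$ be inflation. Since $\Phi^GH$ is an $H\F$-algebra, the maps $\eta_L$, $\iota\wedge\iota$, and $\eta_R$ give an isomorphism
\[ \sO\otimes\sA_*\otimes\sO\cong\Phi_*^G(H\wedge H). \]
The Poincar\'e series in Theorem \ref{STEENROD} now follows from Theorem \ref{count}. The rest of the theorem follows from Lemma \ref{compare} and the next two propositions.

\begin{prop}
The map $\pi^G_*(H\wedge H)\to\pi_*(H\wedge H)^{hG}=R\hot\sA_*$ is injective.
\end{prop}

\begin{proof}
By Theorem \ref{count}, it suffices to show that $\sO\otimes\sA_*\otimes\sO$ injects into the localization of $R\hot\sA_*$ at the nonzero Euler classes. These are not zero divisors. Clearing denominators, it suffices to show that
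\[ \mu\colon R\otimes\sA_*\otimes R\to R\hot\sA_*,\qquad \mu(y\otimes a\otimes y')=y\,a\,\eta_R(y'), \]
is injective. Let $e_j$ and $\ep_j$, $1\leq j\leq r$, be the generators of $R$ given by a basis of $\operatorname{Hom}(G,\Pi)$. With suitable signs on Milnor's generators,
\[ \eta_R(e_j)=\sum_{i\geq0}\xi_ie_j^{p^i}\qquad\text{and}\qquad\eta_R(\ep_j)=\ep_j+\sum_{i\geq0}\tau_ie_j^{p^i}. \]
A given element of the source of $\mu$ involves only $\xi_i$ and $\tau_i$ with $i<n$, for some $n\geq1$. Set $\xi_i$ and $\tau_i$ equal to zero for $i\geq n+r$. The Moore matrix $(e_j^{p^i})$, where $n\leq i<n+r$, is invertible over the fraction field of $\F[e_1,\dots,e_r]$. After extension to that field, the $\eta_R(e_j)$ and $\eta_R(\ep_j)$ can therefore replace the $\xi_i$ and $\tau_i$, $n\leq i<n+r$, as free graded commutative generators. Thus the given element maps to zero only if it is zero.
\end{proof}

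\begin{prop}
As a ring with operations $Q[\omega]$, $\pi^G_*(H\wedge H)$ is generated by $\tau_0$.
\end{prop}

\begin{proof}
Regard $H\wedge H$ as an $H$-algebra by means of $\eta_L$. The class $\tau_0$ determines a map $\gamma$ to $H\wedge H$ from the free commutative orthogonal $H$-algebra on $S^1$. The underlying $G$-spectrum of the source is $H\wedge\bP S^1$ \cite[Appendix B]{HHR}. By Proposition \ref{symmetric}, it suffices to prove that $\gamma$ is onto on $\pi_*^G$. The fiber of $\gamma$ is an orthogonal $H$-module, so its $\pi_*^G$ injects into its $\Phi^G_*$ by Theorem \ref{count}. It thus suffices to prove that $\gamma$ is onto on $\Phi^G_*$.

The image of $\Phi_*^G\gamma$ is a subring that contains $\eta_L\sO$, and these images are preserved by inflation. They contain $\sA_*$, since $\tau_0$ generates $\sA_*$ under products and classical operations \cite[III.2.2, III.2.3]{BMMS}. The generators of $\sO$ are inflated from $\Pi$. We may therefore take $G=\Pi$, and we must show that the image contains $\eta_R(1/e)$ and $\eta_R(\ep/e)$, where $e$ and $\ep$ belong to the identity of $\Pi$.

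Every commutative orthogonal ring spectrum $A$ has a natural ring map $\phi\colon A\to\Phi^\Pi A$, given by the diagonal followed by the multiplication. Hence $\phi(\tau_0)$ is in the image. For ring maps $g,h\colon H\F\to\Phi^\Pi(H\wedge H)$, let $\kappa(g,h)$ be the image of $\tau_0$ under the product of $g$ and $h$. Since $\tau_0$ is primitive, $\kappa(g,k)=\kappa(g,h)+\kappa(h,k)$. Therefore
\[ \phi(\tau_0)=\kappa(\eta_L\phi,\eta_R\phi)=-\eta_L(c)+\tau_0+\eta_R(c), \]
where $c\in\Phi_1^\Pi H$ is the image of $\tau_0$ under the product of $\iota$ and $\phi$. The composite of $\phi\colon H\F\to\Phi^\Pi H$ with the map to $H\F^{t\Pi}$ is the total Steenrod operation \cite[IV.1.15]{NS}, in which the Bockstein has a nonzero coefficient. Hence $c\neq0$. Thus $c=1/e$ if $p=2$, and we are done. If $p$ is odd, $c$ is a unit multiple of $\ep/e$, so $\eta_R(\ep/e)$ is in the image.

To finish the odd case, observe that $\Phi^\Pi$ of an orthogonal spectrum has a natural action of the circle $S^1/\Pi$. This gives a natural operator $d$ of degree one, which preserves the image and commutes with $\eta_R$. In $\pi_*H\F^{t\Pi}$, which contains $\Phi^\Pi_*H$, we have $d\ep=\pm1$, and $d$ commutes with multiplication by $e$ since $e$ comes from $BS^1$. Therefore $d(\ep/e)=\pm1/e$, and $\eta_R(1/e)$ is in the image.
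\end{proof}

\section{Proofs of technical results about Bredon homology}\label{technical}

We prove Theorems \ref{kunneth}, \ref{formalsplit}, and \ref{count}. They rest on the vanishing of the transfers in $\underline{\mathbb F}_p$, which makes the isotropy filtration degenerate. For Borel theories, related degeneration theorems are due to Duflot \cite{Duf} and to Allday, Franz, and Puppe \cite{AFP}.

\subsection{The isotropy filtration}

For a based $G$-space $Y$ and $K\subset G$, let $Y^{>K}$ be the union of the basepoint and the $Y^{K'}$ for $K'\supsetneq K$. Put $Y_K=Y^K/Y^{>K}$. Apart from the basepoint, all cells of $Y_K$ have type $G/K$.

\begin{lem}
The map $\tH^G_*(Y^K)\to\tH^G_*(Y_K)$ is onto.
\end{lem}

\begin{proof}
Lift an invariant cycle of $Y_K$ to the invariant chain $y$ of $Y^K$ that is supported on cells with isotropy group exactly $K$. Let $\sigma$ be a cell with isotropy group $K'\supsetneq K$. The coefficient of $\sigma$ in the boundary of $y$ is a sum over the cells of $y$. The group $K'/K$ permutes these cells freely, and the summands are constant on its orbits. Hence the coefficient is zero mod $p$, and $y$ is a cycle.
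\end{proof}

Choose graded subspaces $U_K\subset\tH^G_*(Y^K)$ that map isomorphically onto $\tH^G_*(Y_K)$.

\begin{prop}\label{strata}
Let $M$ be split, and let $Z_K\subset\pi^G_*M$ be any graded subspaces that map isomorphically onto the $\pi^K_*M$. Then the product gives an isomorphism
\[ \bigoplus_{K\subset G}Z_K\otimes U_K\longrightarrow\pi^G_*(M\wedge Y). \]
\end{prop}

\begin{proof}
A basis of $Z_K$ gives a map to $M$ from a wedge of suspensions of $H$. It is an isomorphism on $\pi^K_*$. By induction over cells, its smash product with $Y_K$ is an isomorphism on $\pi^G_*$. Thus $Z_K\otimes U_K$ maps isomorphically onto $\pi^G_*(M\wedge Y_K)$.

List the subgroups as $K_1,K_2,\dots$ in nonincreasing order of size, and put $F_i=Y^{K_1}\cup\dots\cup Y^{K_i}$. Then $F_i/F_{i-1}=Y_{K_i}$, and the isomorphism just found factors through $\pi_*^G(M\wedge F_i)$. The long exact sequences therefore break into split short exact sequences, and the result follows by induction on $i$.
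\end{proof}

\begin{proof}[Proof of Theorem \ref{kunneth}]
Part (i) is immediate. Taking $M=H$ gives $\tH_*^G(Y)=\bigoplus U_K$. Taking $M=b$, for which every $Z_K$ contains $1$, then gives (ii).
\end{proof}

\subsection{The proof that formal $G$-spaces give split modules}

\begin{proof}[Proof of Theorem \ref{formalsplit}]
Let $K\subset L\subset G$. We first show that
\[ \rho\colon\tb_*^{G/K}(Y^K)\longrightarrow\tb_*^{L/K}(Y^K) \]
is onto. The case $L=K$ is the second claim of the theorem. Choose a complement to $K$ in $G$; its intersection with $L$ is a complement to $K$ in $L$. This identifies restriction $\tb^G_*(Y^K)\to\tb_*^L(Y^K)$ with $H^{-*}(BK)\otimes\rho$.

Invert the $e_\chi$ for those $\chi\colon G\to\Pi$ that are nontrivial on $K$. The inclusion $Y^K\to Y$ then induces isomorphisms on $\tb^G_*$ and $\tb_*^L$, since any subgroup not containing $K$ lies in the kernel of such a $\chi$. By Lemma \ref{free}, $\tb_*^G(Y)\to\tb^L_*(Y)$ is onto. Hence $H^{-*}(BK)\otimes\operatorname{coker}\rho$ localizes to zero. But each of these $e_\chi$ acts injectively on it, as we see by looking at the component of highest cohomological degree in the first factor. Thus $\rho$ is onto.

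Now fix $L$. Let $Y'_K$ be the quotient of $Y^K$ by the basepoint and the $Y^{K'}$ with $K\subsetneq K'\subset L$. By induction up the isotropy filtration of $Y$ as an $L$-space, restriction $\tH^G_*(Y)\to\tH^L_*(Y)$ is onto provided that each
\[ \tH^G_*(Y^K)\longrightarrow\tH_*^L(Y'_K) \]
is onto. To prove this, replace $(G,L,Y)$ by $(G/K,L/K,Y^K)$, so that $K=1$. Since $L$ acts freely on $Y_1'$ away from the basepoint, $\tH_*^L(Y_1')=\tb_*^L(Y_1')$. The composite
\[ \tb^G_*(Y)\longrightarrow\tb^L_*(Y)\longrightarrow\tb_*^L(Y_1') \]
is onto, by the surjectivity of $\rho$ and the proof of Proposition \ref{strata}. Its source is the sum of the $Z_J\otimes U_J$ over $J\subset G$, and we are free to choose the $Z_J\subset R$. If $J\cap L\neq1$, then $Y^J$ is collapsed in $Y_1'$, and the summand maps to zero. If $J\cap L=1$, choose a retraction $G\to J$ that kills $L$ and let $Z_J$ be the resulting copy of $H^{-*}(BJ)$. Its elements of nonzero degree restrict to zero on $L$. Thus the subspaces $1\otimes U_J$ of $\tH^G_*(Y)$ already map onto the target.
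\end{proof}

\subsection{The proof of the counting formula}

\begin{proof}[Proof of Theorem \ref{count}]
Apply Proposition \ref{strata} to $Y=S^{\infty V}$, where $V$ is the reduced complex regular representation. Then $\pi_*^G(M\wedge Y)=\Phi^G_*M$, and the summand for $K=G$ is $\pi^G_*M$. This proves the injectivity.

Let $G/K$ have rank $d>0$. The space $Y^{K'}$ is contractible for $K'\neq G$, and $Y^G=S^0$. Hence $Y^{>K}$ is equivalent to the unreduced suspension of the poset of proper nonzero subspaces of $G/K$. By the Solomon--Tits theorem, $Y_K\simeq\Sigma Y^{>K}$ is nonequivariantly a wedge of $p^{\binom d2}$ spheres of dimension $d$. The action of $G/K$ is free away from the basepoint. It is trivial on homology, since it extends to the torus of rotations of the lines in $V$. Thus $P(U_K)=p^{\binom d2}z^d$, and
\[ P(\Phi^G_*M)=\sum_{K\subset G}p^{\binom{d}2}z^{d}\,P(\pi^K_*M),\qquad d=\rk G/K. \]
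For $M=H$, this sum is $c_r$ by the Gaussian binomial theorem. In general, the same formula holds for each subgroup of $G$. The M\"obius function of the lattice of subgroups is $(-1)^dp^{\binom d2}$, so M\"obius inversion gives the stated formula.
\end{proof}

\section{Other gradings, $V$-fold loop spaces, and general finite groups}\label{general}

We record some extensions of the main theorem. Let $X$ be formal and let $Y=\bC X$. By Theorem \ref{kunneth}(ii), $B=b_*(Y)$ is the $R$-span of $H^G_*(Y)$ in $\hW(X)$. The results on gradings pass to $Q_GX$ by the equivalence $(H\wedge Y_+)[\Gamma^{-1}]\simeq H\wedge Q_GX_+$.

\subsection{Other gradings}

Let $V=L_{\chi_1}\oplus\dots\oplus L_{\chi_n}$. By Theorem \ref{kunneth} and Lemma \ref{spheres}, the Thom isomorphism identifies $H^G_{*-V}(Y)$ with
\[ \sum y_1\cdots y_n\,H^G_*(Y)\subset B,\qquad y_i\in\{1,\ep_{\chi_i},e_{\chi_i}\}. \]
In rank one, we obtain all of the $RO(G)$-graded groups.

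\begin{prop}
Let $G=\Pi$, and let $B'\subset B[e^{-1}]$ be the subring generated by $H_*^G(Y)$, $1/e$, and $\ep/e$. Let $\alpha=n+\sum m_\chi L_\chi$, where the $\chi$ are nontrivial and the $m_\chi$ are integers with sum $j$. There is an exact sequence
\[ 0\to\big(B[e^{-1}]/(e^jB+B')\big)_{n+1}\to H^G_\alpha(Y)\to(e^jB\cap B')_n\to0. \]
\end{prop}

\begin{proof}
The $G$-spectrum $H$ is the pullback of $b\to\tE G\wedge b\leftarrow\tE G\wedge H$. Smash with $Y_+$ and apply $\pi_\alpha^G$. The middle term gives $B[e^{-1}]_n$. The left term gives its subspace $(e^jB)_n$, by the Thom isomorphism. The right term gives its subspace $B'_n$, by Theorem \ref{kunneth} and Lemma \ref{spheres}. Now take the Mayer--Vietoris sequence.
\end{proof}

\subsection{$V$-fold loop spaces of spheres}

Let $p=2$, and let $V=L_{\chi_0}\oplus\dots\oplus L_{\chi_{d-1}}$ with $\chi_0$ trivial. Let $\bC_V$ be the little $V$-disks monad, so that $\bC_VX$ approximates $\Omega^V\Sigma^VX$ as in \cite{GM}. For $y\in\hW(X)$ of degree $k\geq0$ and $0\le i<d$, put
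\[ Q_iy=Q\big[t^{-k}(t+e_{\chi_0})^{-1}\cdots(t+e_{\chi_i})^{-1}\big]y. \]

\begin{prop}
Let $X$ be a representation sphere with Thom class $x\in\tb_*(X)$. Then $H_*^G(\bC_VX)$ is the intersection of $H^G_*(\bC X)$ with the polynomial $R$-algebra on the classes $Q_{i_1}\cdots Q_{i_k}x$, where $k\ge0$ and $0<i_1\leq\dots\leq i_k<d$.
\end{prop}

\begin{proof}
Let $\sigma$ be the sign representation of $\Pi$. The second space of the operad is $G'$-equivalent to $S(V\otimes\sigma)$. It contains the sphere of $(L_{\chi_0}\oplus\dots\oplus L_{\chi_i})\otimes\sigma$, whose fundamental class maps to $\partial\prod_{j\leq i}(t+e_{\chi_j})^{-1}$ in $b^{G'}_*(E)$. Multiplying this class by the norm of $y$ defines $Q_i$ on $b_*(\bC_VX)$, and this lifts the classical $Q_i$.

Each filtration stage of $\bC_VX$ has the homotopy type of a finite $G$-complex. By \cite[III.3]{CLM}, the monomials in the listed classes that lie in a given stage lift a basis of its homology. They are therefore an $R$-basis of its $b_*$. These monomials are independent in $\hW(X)$, so $b_*(\bC_VX)$ is the stated subalgebra of $B$. An element of $H_*^G(\bC X)$ that lies in it maps to zero in $\tb_*$ of the cofiber of $\bC_VX\to\bC X$. By Theorem \ref{kunneth}(ii) it maps to zero in $\tH^G_*$ of the cofiber, so it comes from a unique element of $H^G_*(\bC_VX)$.
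\end{proof}

\subsection{General finite groups}

\begin{prop}
Let $\Lambda$ be a finite group with elementary abelian Sylow $p$-subgroup $G$, and let $X$ be a based $\Lambda$-space that is formal as a $G$-space. Let $Y$ be the free $E_\infty$ $\Lambda$-space on $X$. Then
\[ H^\Lambda_*(Y)=H^G_*(Y)\cap\pi_*(H\wedge Y_+)^{h\Lambda}\subset\hW(X). \]
If $\Lambda$ acts trivially on $X$, the second term of the intersection is $H^{-*}(B\Lambda)\hot W(X)$.
\end{prop}

\begin{proof}
As a $G$-space, $Y$ is $\bC X$. Both $K\mapsto H^K_*(Y)$ and $K\mapsto\pi_*(H\wedge Y_+)^{hK}$ are cohomological Mackey functors over $\F$. Their values at $\Lambda$ are therefore the stable elements of their values at $G$. Stability is tested on subgroups $K\subset G$. For each such $K$, the $K$-space $X$ is formal, so the map from the first functor to the second is injective at $K$. Hence an element of $H_*^G(Y)$ is stable if and only if its image is.
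\end{proof}

\end{document}
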